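\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\rd}{\mathrm{rd}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\G}{\mathcal{G}(T,\mu)}
\newcommand{\Sol}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Time reversal for persistently excited linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the control system $\dot x=Ax+\alpha Bu$, with $\alpha$ ranging over
a class of persistently exciting signals, under linear feedbacks $u=Kx$.
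Chitour, Colonius and Sigalotti proved, under a Lie bracket generating
condition, that the maximal rate of convergence of $(A,B)$ and the maximal rate
of divergence of $(-A,-B)$ coincide. We give a short elementary proof, which
consists in running a trajectory backwards from its record times and passing to
the limit. The proof needs no condition on $(A,B)$, and it gives the equality
of the rates for each feedback separately.
\end{abstract}

\section{Introduction}

This paper is about the exponential growth and decay of the solutions of
\begin{equation}\label{system}
\dot x=Ax+\alpha(t)Bu,\qquad x\in\R^d,\quad u\in\R^m,
\end{equation}
where $\alpha$ is a \emph{persistently exciting} (PE) signal: its values lie in
$[0,1]$, and its integral over each interval of length $T$ is at least $\mu$.
The constants $0<\mu\le T$ are known, but the signal is not. A feedback $u=Kx$
is therefore judged by its worst performance over all such signals. This leads
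to a rate of convergence $\rc(A,B,K)$ and a rate of divergence $\rd(A,B,K)$,
whose suprema over $K$ are denoted by $\RC(A,B)$ and $\RD(A,B)$ (see
Section~\ref{s-rates}).

For $\mu=T$ the system is autonomous, and both suprema are infinite for
controllable pairs by pole shifting. The study of what survives for $\mu<T$
began in \cite{CCLS}. For planar controllable systems with one input, Chitour
and Sigalotti \cite{CS} showed that $\RC$ is finite when $\mu/T$ is small, and
that $\RC$ is infinite exactly when $\RD$ is. In arbitrary dimension, the main
theorem of Chitour, Colonius and Sigalotti \cite[Theorem~5.4]{CCS} states that
\begin{equation}\label{main}
\RC(A,B)=\RD(-A,-B)
\end{equation}
whenever, for some $K$, the traceless parts of $A$ and $BK$ generate the Lie
algebra $\mathrm{sl}(d,\R)$.

Our purpose is to give a simpler proof of that theorem. The result is
Theorem~\ref{t-main}, which asserts that $\rc(A,B,K)=\rd(-A,-B,K)$ for all $A$,
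$B$ and $K$. In particular, \eqref{main} holds with no hypothesis.

Let us compare the two arguments. The obstacle to \eqref{main} is that the
Lyapunov exponents of a trajectory depend on its future, while those of the
reversed trajectory depend on its past. In \cite{CCS} this is overcome by
approximation with trajectories that are periodic in projective space. These
are built by means of invariant control sets, for feedbacks satisfying a rank
condition. Such feedbacks are then shown to be dense, using the classification
of transitive linear Lie algebras, and the remaining feedbacks are handled by a
semicontinuity property of the Morse spectrum. We use none of these steps. We
stop a trajectory $x$ at times when $e^{-ct}|x(t)|$ sets a record, normalize
it, and run it backwards. The resulting solutions of the reversed system obey
an exponential bound on longer and longer intervals, so a limit of them obeys
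it forever. The only tools are Gronwall's inequality, the Arzel\`a--Ascoli
theorem and weak-$\star$ compactness.

The ingredients of this argument are classical. Normalizing a solution where
its norm is largest and passing to a limit is a device from the theory of
exponential dichotomies of Sacker and Sell \cite{SS}, and it is close to
Fenichel's uniformity lemma \cite{Fen}. Record times underlie Pliss's lemma
\cite{Pliss}, and Lemma~\ref{l-record} below is a relative of Peres's lemma on
orbits all of whose averages lie on one side of a given value \cite{Peres,Ral}.
Weak-$\star$ limits of PE signals were already used in \cite{CCLS}. One could
also derive Theorem~\ref{t-main} from the spectral theory of linear flows over
a compact base, in which the extreme uniform growth rates are shown to be
Lyapunov exponents \cite{JPS,CK,Gru}; see \cite{DHHX} for a related
discrete-time argument through the multiplicative ergodic theorem. Our proof
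does not rely on that theory and introduces no uniform growth rate. To our
knowledge, \eqref{main} has not previously been stated without a hypothesis on
$(A,B)$.

The paper is organized as follows. Section~\ref{s-prelim} defines the rates and
proves a compactness lemma for trajectories. Section~\ref{s-reversal} contains
the record-time argument, from which the main result is deduced in
Section~\ref{s-main}. Section~\ref{s-single} gives an application to systems
with one input.

\section{Setting and preliminaries}\label{s-prelim}

In this section we fix the notation and check two basic properties of the set
of trajectories. Throughout, $d,m\ge1$ and $0<\mu\le T$ are fixed, and $A$,
$B$, $K$ are real matrices of sizes $d\times d$, $d\times m$, $m\times d$. We
write $|\cdot|$ for a norm on $\R^d$ and $\|\cdot\|$ for the associated
operator norm.

\subsection{PE signals and growth rates}\label{s-rates}

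\begin{definition}[$(T,\mu)$-signals and trajectories]
The class $\G$ consists of the measurable functions $\alpha:\R\to[0,1]$ such that
\begin{equation}\label{PE}
\int_t^{t+T}\alpha(s)\,ds\ge\mu\qquad\text{for every }t\in\R.
\end{equation}
The set $\Sol(A,B,K)$ consists of the locally absolutely continuous functions
$x:\R\to\R^d$ with $x(0)\neq0$ which satisfy, for some $\alpha\in\G$,
\begin{equation}\label{closed}
\dot x(t)=(A+\alpha(t)BK)x(t)\qquad\text{for almost every }t\in\R.
\end{equation}
\end{definition}

With $L=\|A\|+\|BK\|$, Gronwall's inequality gives, for $x\in\Sol(A,B,K)$,
\begin{equation}\label{gronwall}
e^{-L|t|}|x(0)|\le|x(t)|\le e^{L|t|}|x(0)|,\qquad t\in\R.
\end{equation}
Hence $x$ never vanishes, and its Lyapunov exponents
\[
\lambda^+(x)=\limsup_{t\to+\infty}\frac{\log|x(t)|}{t},\qquad
\lambda^-(x)=\liminf_{t\to+\infty}\frac{\log|x(t)|}{t}
\]
belong to $[-L,L]$. As in \cite[Section~2.2]{CCS}, the \emph{rates of
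convergence and divergence} are the real numbers
\[
\rc(A,B,K)=\inf_{x\in\Sol(A,B,K)}\bigl(-\lambda^+(x)\bigr),\qquad
\rd(A,B,K)=\inf_{x\in\Sol(A,B,K)}\lambda^-(x),
\]
and the corresponding \emph{maximal rates}, possibly equal to $+\infty$, are
\[
\RC(A,B)=\sup_K\rc(A,B,K),\qquad \RD(A,B)=\sup_K\rd(A,B,K).
\]

\subsection{Reversal and compactness}

Condition \eqref{PE} is unchanged when $\alpha$ is replaced by
$\alpha(\tau-\cdot)$. Therefore, for every $\tau\in\R$,
\begin{equation}\label{reverse}
x\in\Sol(A,B,K)\quad\Longrightarrow\quad
\frac{x(\tau-\cdot)}{|x(\tau)|}\in\Sol(-A,-B,K).
\end{equation}

The next lemma is standard. We include its proof for completeness.

\begin{lemma}\label{l-compact}
Every sequence $(x_n)$ in $\Sol(A,B,K)$ with $|x_n(0)|=1$ has a subsequence
converging, uniformly on compact intervals, to an element of $\Sol(A,B,K)$.
\end{lemma}

\begin{proof}
Let $\alpha_n\in\G$ be a signal associated with $x_n$. By \eqref{gronwall} and
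\eqref{closed}, the functions $x_n$ are uniformly bounded and uniformly
Lipschitz on each compact interval. By the Arzel\`a--Ascoli theorem and the
weak-$\star$ sequential compactness of the unit ball of $L^\infty(\R)$, we may
assume that $x_n\to x$ uniformly on compact intervals and that
$\alpha_n\to\alpha$ weakly-$\star$. Testing against indicator functions of
bounded measurable sets shows that $0\le\alpha\le1$ almost everywhere and that
$\alpha$ satisfies \eqref{PE}. Now fix $t\in\R$ and write
\[
x_n(t)=x_n(0)+\int_0^t(A+\alpha_nBK)x\,ds+\int_0^t(A+\alpha_nBK)(x_n-x)\,ds.
\]
The first integral tends to $\int_0^t(A+\alpha BK)x\,ds$ by weak-$\star$
convergence, and the second tends to zero by uniform convergence. Thus $x$
satisfies \eqref{closed}, and $|x(0)|=1$.
\end{proof}

\section{Growth rates and record times}\label{s-reversal}

We now turn a growing trajectory into a decaying trajectory of the reversed
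system, and conversely.

\begin{lemma}\label{l-record}
Let $x\in\Sol(A,B,K)$ and $c\in\R$.
\begin{description}
\item[(i)] If $\lambda^+(x)>c$, there exists $y\in\Sol(-A,-B,K)$ such that
$|y(s)|\le e^{-cs}$ for all $s\ge0$.
\item[(ii)] If $\lambda^-(x)<c$, there exists $y\in\Sol(-A,-B,K)$ such that
$|y(s)|\ge e^{-cs}$ for all $s\ge0$.
\end{description}
\end{lemma}

\begin{proof}
The function $h(t)=e^{-ct}|x(t)|$ is continuous and positive. In case (i), let
$t_n$ be a point where $h$ attains its maximum over $[0,n]$; the hypothesis
gives $h(t_n)\to+\infty$. In case (ii), let $t_n$ be a point where $h$ attains
its minimum over $[0,n]$; the hypothesis gives $h(t_n)\to0$. In both cases
$t_n\to+\infty$, because $\log h$ is bounded on compact intervals. Set
\[
y_n(s)=\frac{x(t_n-s)}{|x(t_n)|}.
\]
Then $|y_n(0)|=1$, and $y_n\in\Sol(-A,-B,K)$ by \eqref{reverse}. For
$0\le s\le t_n$, the choice of $t_n$ yields
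\begin{equation}\label{record}
e^{cs}|y_n(s)|=\frac{h(t_n-s)}{h(t_n)}\
\begin{cases}
\le1&\text{in case (i)},\\
\ge1&\text{in case (ii)}.
\end{cases}
\end{equation}
By Lemma~\ref{l-compact}, applied to $(-A,-B,K)$, a subsequence of $(y_n)$
converges to some $y\in\Sol(-A,-B,K)$. Each fixed $s\ge0$ lies in $[0,t_n]$ for
$n$ large, so the inequality in \eqref{record} passes to the limit.
\end{proof}

\section{Equality of the maximal growth rates}\label{s-main}

We can now prove the main result, which contains \cite[Theorem~5.4]{CCS}.

\begin{theorem}\label{t-main}
For every pair $(A,B)$ and every feedback $K$,
\begin{equation}\label{eachK}
\rc(A,B,K)=\rd(-A,-B,K).
\end{equation}
Consequently, $\RC(A,B)=\RD(-A,-B)$ for every pair $(A,B)$.
\end{theorem}

\begin{proof}
Let $c>\rc(A,B,K)$. Some $x\in\Sol(A,B,K)$ has $\lambda^+(x)>-c$.
Lemma~\ref{l-record}(i), with $-c$ in place of $c$, provides
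$y\in\Sol(-A,-B,K)$ with $|y(s)|\le e^{cs}$ for $s\ge0$. Hence
$\rd(-A,-B,K)\le\lambda^-(y)\le c$.

Conversely, let $c>\rd(-A,-B,K)$. Some $y\in\Sol(-A,-B,K)$ has
$\lambda^-(y)<c$. Lemma~\ref{l-record}(ii), applied to $(-A,-B,K)$, provides
$x\in\Sol(A,B,K)$ with $|x(s)|\ge e^{-cs}$ for $s\ge0$. Hence
$\rc(A,B,K)\le-\lambda^+(x)\le c$.

These two implications prove \eqref{eachK}. The last assertion follows by
taking the supremum over $K$.
\end{proof}

\begin{remark}
Identity \eqref{eachK} is obtained in \cite[Corollary~3.6]{CCS} for the
feedbacks satisfying a Lie algebra rank condition on projective space. For some
pairs no feedback does, and the hypothesis of \cite[Theorem~5.4]{CCS} fails.
Examples are the controllable pair $(0,\Id_d)$ with $d\ge2$ and all
non-controllable pairs with $B\ne0$ \cite[Remark~6.2 and Proposition~5.3]{CCS}.
Theorem~\ref{t-main} covers these cases. We do not reprove the results of
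\cite{CCS} on periodic approximation and on continuity of the rates, which are
of independent interest.
\end{remark}

\begin{remark}
The proof uses only that $\G$ is a nonempty weak-$\star$ compact subset of
$L^\infty(\R)$, invariant under the maps $\alpha\mapsto\alpha(\tau-\cdot)$. The
theorem therefore holds for any class of signals with these properties, for
instance the $(T,\mu)$-signals that are $M$-Lipschitz for a given $M>0$.
\end{remark}

\section{The single-input case}\label{s-single}

Here $m=1$, and we write $b$ for $B$. Since Theorem~\ref{t-main} has no
hypothesis, the symmetry result \cite[Corollary~6.6]{CCS} now follows from a
change of coordinates, with no computation of Lie brackets.

\begin{corollary}
Let $(A,b)$ be controllable and set $\kappa=\frac2d\Tr(A)$. Assume that
$A-\kappa\Id_d$ and $-A$ have the same characteristic polynomial, which is
always the case for $d=2$. Then there is an invertible matrix $P$ such that
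\[
\rc(A,b,K)=\rd(A,b,KP)-\kappa\qquad\text{for every }K.
\]
In particular, $\RC(A,b)=\RD(A,b)-\kappa$.
\end{corollary}

\begin{proof}
By controllability, the vectors $(A-\kappa\Id_d)^jb$, $0\le j<d$, form a basis
of $\R^d$, and so do the vectors $(-A)^j(-b)$. Let $P$ send the first basis to
the second. Then $Pb=-b$, and $P(A-\kappa\Id_d)=-AP$ by the Cayley--Hamilton
theorem. Thus, for every value of $\alpha$,
\[
-A-\alpha bK=P(A+\alpha bKP-\kappa\Id_d)P^{-1}.
\]
It follows that $x\mapsto e^{-\kappa t}Px$ is a bijection from $\Sol(A,b,KP)$
onto $\Sol(-A,-b,K)$, and it lowers Lyapunov exponents by $\kappa$. Hence
$\rd(-A,-b,K)=\rd(A,b,KP)-\kappa$. We conclude by Theorem~\ref{t-main}, since
$K\mapsto KP$ is a bijection.
\end{proof}

\end{document}
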